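\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ }{\hfill$\Box$\bigskip}
\DeclareMathOperator{\per}{per}
\begin{document}

\title{\textbf{The spectral symmetries of nonnegative hypermatrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikiforov characterized the nonnegative symmetric $r$-matrices with symmetric
spectrum. Here the symmetry of the matrix is dropped, no irreducibility is
assumed, and all rotations of the spectrum are treated. It is shown that the
spectrum of a nonnegative $r$-matrix is invariant under rotation by $2\pi/\ell$
if and only if each component of the matrix has a certain coloring.

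For nonzero symmetric matrices $\ell$ must divide $r$. In general, if $r\geq3$
and the matrix has order $n$ and a nonzero eigenvalue, then the largest possible
$\ell$ is exactly
\[
\frac{n(r-1)^{n}}{r}+\frac{(r-1)^{n}-(-1)^{n}}{r^{2}}.
\]
All extremal matrices are found, and it is shown that every $\ell$ up to a
constant fraction of this bound occurs.
\end{abstract}

\section{Introduction}

Our starting point is the main result of \cite{Nik17}, which carries the
spectral characterization of bipartite graphs over to hypermatrices:\medskip

\textbf{Theorem N }\emph{A nonzero, nonnegative, symmetric $r$-matrix $A$ of
order $n$ has a symmetric spectrum if and only if $r$ is even and there is a map
$\psi:[n]\rightarrow[r]$ such that
$\psi(i_{1})+\cdots+\psi(i_{r})\equiv r/2\pmod r$ whenever
$a_{i_{1},\ldots,i_{r}}\neq0$.}\medskip

Theorem N makes two assertions. One is structural: spectral symmetry comes from
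a coloring. The other is arithmetic: $r$ must be even. An example in
\cite{Nik17} shows that the theorem breaks down for nonsymmetric matrices. In
this paper we find what becomes of both assertions for arbitrary nonnegative
matrices.

Call the spectrum of $A$ \emph{$\ell$-symmetric} if, as a multiset, it is
invariant under rotation by $2\pi/\ell$. If the spectral radius $\rho(A)$ is
positive, the largest such $\ell$ is the \emph{cyclic index} $c(A)$.

The closest earlier work is that of Fan, Huang, Bao, Zhuan-Sun, and Li
\cite{FHB19}. For weakly irreducible, nonnegative, symmetric $A\neq0$ they
proved that the spectrum is $\ell$-symmetric if and only if $\ell\mid r$ and
there is a map $\psi$ as above with $r/\ell$ in place of $r/2$. For weakly
irreducible matrices that are not symmetric, Yang and Yang \cite{YaYa11}
described spectral symmetry by diagonal similarity, and in \cite{FHB19} this was
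turned into a coloring. For such matrices we know of no earlier general bound on
$c(A)$ better than $n(r-1)^{n-1}$, the total number of eigenvalues.

We call an $r$-matrix $A$ of order $n$ \emph{cyclically $\ell$-colorable} if
there is a map $\varphi:[n]\rightarrow\mathbb{R}/\mathbb{Z}$ such that
$a_{i_{1},\ldots,i_{r}}\neq0$ implies
\begin{equation}
\varphi(i_{2})+\cdots+\varphi(i_{r})-(r-1)\varphi(i_{1})=1/\ell.\label{col}
\end{equation}
The \emph{components} of $A$ are its maximal weakly irreducible principal
submatrices. The structural half of Theorem N survives in the following form.

\begin{theorem}
\label{th1}Let $r\geq2$ and $\ell\geq1$. A nonnegative $r$-matrix has an
$\ell$-symmetric spectrum if and only if all its components are cyclically
$\ell$-colorable.
\end{theorem}

The weakly irreducible case of Theorem \ref{th1} is contained in
\cite{YaYa11,FHB19}; the point is that no hypothesis besides nonnegativity is
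needed.

The arithmetic half changes completely, and it is our main concern. For $r=2$
the best bound is $c(A)\leq n$, by the classical theory of Frobenius. For
$r\geq3$, set
\[
C(r,n):=\frac{n(r-1)^{n}}{r}+\frac{(r-1)^{n}-(-1)^{n}}{r^{2}}.
\]
Thus, the sequence $C(3,n)$ begins with $1,3,9,23,57,135$.

\begin{theorem}
\label{th2}Let $r\geq3$. If $A$ is a nonnegative $r$-matrix of order $n$ with
$\rho(A)>0$, then
\[
c(A)\leq C(r,n).
\]
Equality holds if and only if the indices can be relabeled so that every
$v\in[n]$ is the first index of a nonzero entry, and every nonzero entry, up to
the order of its last $r-1$ indices, is one of
\[
a_{v,v+1,\ldots,v+1,v+2}\quad(1\leq v<n),\qquad a_{n,1,\ldots,1},
\]
where $n+1$ is read as $1$.
\end{theorem}

In particular, an extremal matrix has more than a fraction $(r-1)/r$ of all its
eigenvalues evenly spaced on one circle. Moreover, no divisibility restriction
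remains, even for $\ell$ of the same order of magnitude as $C(r,n)$:

\begin{theorem}
\label{th3}For every $r\geq3$ there is $\delta>0$ such that every positive
integer $\ell\leq\delta C(r,n)$ is the cyclic index of a nonnegative $r$-matrix
of order $n$.
\end{theorem}

Together, Theorems \ref{th2} and \ref{th3} show that for \emph{every}
$\ell\geq3$ the least order of a nonnegative $r$-matrix with cyclic index $\ell$
is
\[
\log_{r-1}\ell-\log_{r-1}\log\ell+O_{r}(1).
\]

Section \ref{HM} collects definitions and a trace formula. In Section \ref{CC}
we prove Theorem \ref{th1} and reduce the cyclic index to a parameter of
digraphs. Theorems \ref{th2} and \ref{th3} are proved in Sections \ref{MX} and
\ref{AL}. Section \ref{CR} contains a consequence for Markov chains, an answer
to a question from \cite{Nik17}, and an open problem.

\section{\label{HM}Hypermatrices and their traces}

We use the terminology of \cite{Nik17}, and throughout the paper we set
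$k:=r-1$. An \emph{$r$-matrix of order $n$} is a complex function $A$ on
$[n]^{r}$; its value at $e=(i_{1},\ldots,i_{r})$ is written $a_{e}$. A number
$\lambda$ is an \emph{eigenvalue} of $A$ if the equations
\[
\lambda x_{v}^{k}=\sum_{i_{2},\ldots,i_{r}}a_{v,i_{2},\ldots,i_{r}}x_{i_{2}}
\cdots x_{i_{r}},\qquad v=1,\ldots,n,
\]
have a nonzero complex solution. The eigenvalues are the roots of the
characteristic polynomial, which has degree $nk^{n-1}$, and the \emph{spectrum}
is the multiset of these roots (see \cite{Qi05,HHLQ13}).

Digraphs may have loops and multiple arcs, and loops count as cycles. The
\emph{arcs of $e=(i_{1},\ldots,i_{r})$} are the $k$ arcs
$(i_{1},i_{2}),\ldots,(i_{1},i_{r})$. A matrix is \emph{weakly irreducible} if
the arcs of its nonzero entries form a strongly connected digraph on its index
set; this includes all matrices of order one. Write $A[X]$ for the restriction
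of $A$ to $X^{r}$. If $A[X]$ and $A[Y]$ are weakly irreducible and
$X\cap Y\neq\varnothing$, then $A[X\cup Y]$ is weakly irreducible. Hence the
index sets of the components partition $[n]$. Partitions into weakly irreducible
submatrices go back to Hu, Huang, and Qi \cite{HHQ11}.

Let $\mathbf{1}_{v}$ be the $v$th standard basis vector, and put
\[
\partial e:=\mathbf{1}_{i_{2}}+\cdots+\mathbf{1}_{i_{r}}-k\mathbf{1}_{i_{1}}.
\]
A \emph{circulation} is a nonzero family $x=(x_{e})_{e\in[n]^{r}}$ of
nonnegative integers such that $\sum x_{e}\partial e=0$ and the arcs of the
tuples $e$ with $x_{e}>0$ form a connected digraph on the vertices they meet.
Equivalently, taking the arcs of each $e$ exactly $x_{e}$ times gives an
Eulerian digraph. The \emph{size} of $x$ is $|x|:=\sum x_{e}$. We call $x$ a
circulation \emph{of $A$} if $x_{e}>0$ implies $a_{e}\neq0$.

The only fact about spectra that we need is the formula of Shao, Qi, and Hu
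(\cite{SQH15}, Theorems 1.1 and 2.1, with equal monomials collected). It rests
on \cite{MoSh11} and \cite{HHLQ13}.

\begin{theorem}
\label{thT}There are numbers $\gamma_{x}>0$, depending only on $r$, $n$, and the
circulation $x$, such that for every $r$-matrix $A$ of order $n$ and every
$d\geq1$,
\begin{equation}
\sum_{\lambda}\lambda^{d}=\sum_{|x|=d}\gamma_{x}\prod_{e}a_{e}^{x_{e}}.
\label{tr}
\end{equation}
The left sum is over the spectrum of $A$, and the right sum is over all
circulations of size $d$.
\end{theorem}

Finally, a \emph{$k$-digraph} is a digraph with all outdegrees equal to $k$. Let
$D$ be a strongly connected $k$-digraph with adjacency matrix $M$. The
nonnegative integer solutions of $yM=ky$ are the multiples of a single positive
vector whose entries have greatest common divisor $1$, the \emph{primitive
period vector} of Bj\"{o}rner and Lov\'{a}sz \cite{BjLo92}. We write $\per(D)$
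for the sum of its entries.

\section{\label{CC}Cyclic colorings and eigenvalues}

It costs nothing to prove more than Theorem \ref{th1}. Comparing (\ref{tr}) term
by term is an idea from the proof of Theorem 3.3 in \cite{SQH15}.

\begin{theorem}
\label{thD}Let $A$ and $B$ be $r$-matrices of order $n$ such that $A$ is
nonnegative and $|b_{e}|\leq a_{e}$ for all $e$. Then $A$ and $B$ have the same
spectrum if and only if there are $z_{1},\ldots,z_{n}$ of modulus $1$ such that
\begin{equation}
b_{e}=a_{e}z_{i_{1}}^{-k}z_{i_{2}}\cdots z_{i_{r}}\label{sim}
\end{equation}
whenever all indices of $e=(i_{1},\ldots,i_{r})$ lie in one component of $A$.
\end{theorem}

\begin{proof}
Only circulations of $A$ contribute to (\ref{tr}), for $A$ as well as for $B$.
The vertices of such a circulation $x$ induce a weakly irreducible submatrix of
$A$, so they lie in one component. If (\ref{sim}) holds, then
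$\sum x_{e}\partial e=0$ gives $\prod b_{e}^{x_{e}}=\prod a_{e}^{x_{e}}$. Thus
the two spectra have the same power sums, and so they coincide.

Conversely, suppose that the spectra coincide, and set $w_{e}:=b_{e}/a_{e}$ when
$a_{e}>0$. Since $|w_{e}|\leq1$, taking real parts in (\ref{tr}) shows that
\begin{equation}
\prod w_{e}^{x_{e}}=1\quad\text{for every circulation }x\text{ of }A.\label{one}
\end{equation}
Let $A[X]$ be a component and let $E:=\{e\in X^{r}:a_{e}>0\}$. We may assume
that $E\neq\varnothing$. The arcs of the tuples in $E$ form a strongly connected
digraph on $X$. Divide the stationary distribution of its random walk by the
outdegrees and clear denominators. This gives positive integers $y_{v}$ such
that $x_{e}^{0}:=y_{i_{1}}$, $e\in E$, is a circulation of $A$. As $x^{0}$ is
positive on $E$, (\ref{one}) implies that $|w_{e}|=1$ for all $e\in E$.

If $s\in\mathbb{Z}^{E}$ and $\sum s_{e}\partial e=0$, then $s+Nx^{0}$ is a
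circulation of $A$ for large $N$, and so $\prod w_{e}^{s_{e}}=1$. Therefore
$\partial e\mapsto w_{e}$ defines a homomorphism from a subgroup of
$\mathbb{Z}^{X}$ to the unit circle. The circle is a divisible group, so this
homomorphism extends to $\mathbb{Z}^{X}$. Its values $z_{v}$ at the vectors
$\mathbf{1}_{v}$ satisfy (\ref{sim}) on $X^{r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Apply Theorem \ref{thD} to $B:=\exp(2\pi\mathrm{i}/\ell)A$, and write
$z_{v}=\exp(2\pi\mathrm{i}\varphi(v))$.
\end{proof}

Let us see how Theorem N follows. If $A\neq0$ is symmetric and weakly
irreducible, permuting the indices in (\ref{col}) shows that $r\varphi$ is
constant. After adding a constant to $\varphi$, we have $\varphi=\psi/r$ with
$\psi$ integral. Now (\ref{col}) says that $\ell\mid r$ and
$\psi(i_{1})+\cdots+\psi(i_{r})\equiv r/\ell\pmod r$. Since a symmetric matrix
has no nonzero entries outside its components, we recover Theorem N and its
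extension in \cite{FHB19}.

Next we pass to digraphs. If $A$ is nonnegative, the power sum (\ref{tr}) is
nonzero exactly when $A$ has a circulation of size $d$. Also, the spectrum is
$\ell$-symmetric exactly when the power sums with $\ell\nmid d$ vanish. Hence
$\rho(A)>0$ if and only if $A$ has a circulation, and then
\begin{equation}
c(A)=\gcd\{|x|:x\text{ is a circulation of }A\}.\label{gcd}
\end{equation}
This is the formula $c(A)=\gcd\{d:\mathrm{Tr}_{d}(A)\neq0\}$ of \cite{FHB19}.

Say that $A$ \emph{contains} a $k$-digraph $D$ with $V(D)\subset[n]$ if, for
each $v\in V(D)$, the arcs leaving $v$ are the arcs of a nonzero entry of $A$.
Say that $A$ \emph{represents} $D$ if, in addition, $V(D)=[n]$ and the arcs of
each nonzero entry are precisely the arcs of $D$ leaving its first index.

\begin{proposition}
\label{proR}Let $A$ be a nonnegative $r$-matrix.

(i) If $\rho(A)>0$, then $A$ contains a strongly connected $k$-digraph.

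(ii) If $A$ contains a strongly connected $k$-digraph $D$, then $\rho(A)>0$ and
$c(A)$ divides $\per(D)$. If $A$ represents $D$, then $c(A)=\per(D)$.
\end{proposition}

\begin{proof}
(i) Take a circulation $x$ of $A$. For each of its vertices $v$, choose a tuple
$e$ with first index $v$ and $x_{e}>0$. The arcs of these tuples form a
$k$-digraph. Take a strong component of it that no arc leaves.

(ii) Placing the primitive period vector of $D$ on the corresponding entries
gives a circulation of $A$ of size $\per(D)$. If $A$ represents $D$ and $x$ is
any circulation of $A$, then the sums $y_{v}:=\sum_{e:\,i_{1}=v}x_{e}$ satisfy
$yM=ky$, so $\per(D)$ divides $|x|$. Now use (\ref{gcd}).
\end{proof}

\section{\label{MX}The largest cyclic index}

From now on $k\geq2$ and $\varepsilon:=1/k$. Put $u_{0}:=0$ and
\[
u_{j}:=1-\varepsilon u_{j-1}=\frac{1-(-\varepsilon)^{j}}{1+\varepsilon},\qquad
s_{n}:=u_{1}+\cdots+u_{n}=\frac{n+\varepsilon u_{n}}{1+\varepsilon}.
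\]
The numbers $u_{1},u_{2},\ldots$ are positive and distinct, and
$C(r,n)=k^{n-1}s_{n}$. In particular, $C(r,n)$ is strictly increasing in $n$.

Let $D$ be a $k$-digraph of order $n$ with adjacency matrix $M=[m_{uv}]$. Let
each vertex choose one of its outgoing arcs, uniformly and independently. Write
$t_{v}=t_{v}(D)$ for the probability that the chosen arcs contain no cycle
avoiding $v$, and set $T(D):=\sum_{v}t_{v}$. Then $\tau_{v}:=k^{n-1}t_{v}$ is
the number of spanning trees oriented toward $v$. By the matrix-tree theorem,
$\tau_{v}$ is the principal minor of $kI-M$ that omits $v$. By the Markov chain
tree theorem,
\begin{equation}
t_{v}=\varepsilon\sum_{u}t_{u}m_{uv}\label{st}
\end{equation}
for all $v$; this holds whether or not $D$ is strongly connected. If it is, then
(cf. \cite{FaLe16})
\begin{equation}
\per(D)=k^{n-1}T(D)/g,\qquad\text{where }g:=\gcd(\tau_{1},\ldots,\tau_{n}).
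\label{per}
\end{equation}

A disjoint treatment of $T(D)$ and $g$ will not do: a directed cycle with
$k$-fold arcs has $T(D)=n$, but its $g$ is huge. We shall use the condition
$g=1$ through linear algebra modulo a prime.

Fix a prime $p$ dividing $k$. Call a vertex $z$ \emph{free} if the rows of $M$
other than row $z$ are linearly independent over $\mathbb{F}_{p}$. Given $z$,
write $D^{w}$ for the digraph obtained from $D$ by redirecting all arcs leaving
$z$ to $w$. This changes neither $t_{z}$ nor the freeness of $z$. Conditioning
on the arc chosen at $z$, we get
\begin{equation}
T(D)=\varepsilon\sum_{w}m_{zw}T(D^{w}).\label{av}
\end{equation}

\begin{lemma}
\label{key}If $z$ is a free vertex of a $k$-digraph $D$ of order $n$ and
$0\leq\theta\leq1$, then
\[
T(D)-\theta t_{z}\leq s_{n}-\theta u_{n}.
\]
Moreover, if $D=D^{w}$ for some $w\neq z$ and $T(D)=s_{n}$, then $t_{w}=1$.
\end{lemma}

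\begin{proof}
We use induction on $n$. If $n=1$, both sides equal $1-\theta$. Let $n\geq2$.
Since $T(D^{z})=t_{z}\leq T(D^{w})$ for all $w$, by (\ref{av}) we may assume
that $D=D^{w}$ for some $w\neq z$.

Delete $z$ and redirect the arcs that entered it to $w$. The result is a
$k$-digraph $D^{\prime}$ of order $n-1$. This operation neither creates nor
destroys a cycle among the chosen arcs, so $t_{v}(D^{\prime})=t_{v}$ for all
$v\neq z$.

We claim that $D^{\prime}$ has a free vertex $y$ with $m_{yw}\geq1$. Since
$p\mid k$, the rows $\mathbf{m}_{v}$ of $M$ with $v\neq z$ form a basis of the
space of vectors in $\mathbb{F}_{p}^{n}$ with zero sum. Hence
\[
\mathbf{1}_{w}-\mathbf{1}_{z}=\sum_{v\neq z}\alpha_{v}\mathbf{m}_{v}
\]
for some $\alpha_{v}\in\mathbb{F}_{p}$. The $w$th coordinate shows that
$\alpha_{y}m_{yw}\neq0$ for some $y\neq z$. Thus $m_{yw}\geq1$, and replacing
$\mathbf{m}_{y}$ by $\mathbf{1}_{w}-\mathbf{1}_{z}$ gives another basis. The
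rows of the adjacency matrix of $D^{\prime}$ are the images of the rows
$\mathbf{m}_{v}$, $v\neq z$, under the map that merges the coordinates $z$ and
$w$. The kernel of this map is spanned by $\mathbf{1}_{w}-\mathbf{1}_{z}$.
Therefore the images of the rows with $v\neq y,z$ are independent, proving the
claim.

Now (\ref{st}) gives $t_{w}\geq t_{z}+\varepsilon t_{y}$. Applying the induction
hypothesis to $D^{\prime}$ and $y$, with $\varepsilon(1-\theta)$ in place of
$\theta$, we find that
\begin{align*}
T(D)-\theta t_{z} &  =T(D^{\prime})+(1-\theta)t_{z}\\
&  \leq T(D^{\prime})-\varepsilon(1-\theta)t_{y}+(1-\theta)t_{w}\\
&  \leq s_{n-1}-\varepsilon(1-\theta)u_{n-1}+(1-\theta)t_{w}\\
&  =s_{n}-\theta u_{n}-(1-\theta)(1-t_{w}).
\end{align*}
As $t_{w}\leq1$, both assertions follow.
\end{proof}

Let $D_{n}$ be the $k$-digraph on $[n]$ in which every $v<n$ sends $k-1$ arcs to
$v+1$ and one arc to $v+2$, and $n$ sends $k$ arcs to $1$. Here again $n+1$ is
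read as $1$. The matrices described in Theorem \ref{th2} are those that
represent $D_{n}$. Call a vertex \emph{forced} if all its arcs have the same
head; thus $n$ is the only forced vertex of $D_{n}$.

\begin{lemma}
\label{tie}Let $D=D_{n}$ and $z=n\geq2$. If $w\neq1$ and $D^{w}$ is isomorphic
to $D_{n}$, then $k=2$, $n=3$, and $w=2$.
\end{lemma}

\begin{proof}
The vertex $z$ is forced in $D^{w}$, so $w$ plays the role of the vertex $1$.
Hence $w\neq z$, the vertex $w$ lies on every cycle of $D^{w}$, and it receives
exactly one arc from the vertices other than $z$. These vertices send $k-1$ arcs
to $2$ and $k$ arcs to each of $3,\ldots,n$. Therefore $w=2$, $k=2$, and
$n\geq3$. If $n\geq4$, then the cycle $1,3,4,\ldots,n-1,1$ avoids $w$, which is
impossible.
\end{proof}

\begin{theorem}
\label{thP}If $k\geq2$ and $D$ is a strongly connected $k$-digraph of order $n$,
then $\per(D)\leq k^{n-1}s_{n}$. Equality holds if and only if $D$ is isomorphic
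to $D_{n}$.
\end{theorem}

\begin{proof}
Assume that $n\geq2$, the case $n=1$ being trivial. If $g\geq2$, then
(\ref{per}) gives $\per(D)\leq k^{n-1}n/2<k^{n-1}s_{n}$. If $g=1$, choose $z$
with $p\nmid\tau_{z}$. Since $kI-M\equiv-M\pmod p$, the vertex $z$ is free.
Lemma \ref{key} with $\theta=0$ gives $T(D)\leq s_{n}$, and the bound follows.

To discuss equality, call a $k$-digraph on $[n]$ \emph{ordered} if each of its
arcs either ends at $1$ or goes from a smaller vertex to a larger one. In an
ordered digraph $t_{1}=1$, and (\ref{st}) shows that $t_{v}$ is the probability
that the random walk from $1$ visits $v$ before its first return to $1$.

The digraph $D_{n}$ is ordered, and its walk misses $v+1$ exactly when it jumps
from $v$ to $v+2$. So $t_{v+1}=1-\varepsilon t_{v}$, that is, $t_{v}=u_{v}$. The
numbers $\tau_{1}=k^{n-1}$ and $\tau_{n}=(k^{n}-(-1)^{n})/(k+1)$ are coprime.
Hence $\per(D_{n})=k^{n-1}s_{n}$.

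Conversely, suppose that equality holds for $D$. Then $g=1$ and $T(D)=s_{n}$.
Let $z$ be free and let $w$ be the head of any arc leaving $z$. By (\ref{av})
and Lemma \ref{key}, $T(D^{w})=s_{n}>1$. Hence $w\neq z$ and $t_{w}(D^{w})=1$,
so $w$ lies on every cycle of $D^{w}$. We can therefore relabel the vertices so
that $w=1$ and $D^{w}$ is ordered.

We work in $D^{w}$. The vertex $n$ is forced. The row of a forced vertex
vanishes modulo $p$, so $z=n$ and no other vertex is forced. Thus each $v<n$ has
an arc that does not end at $v+1$, and a walk using this arc misses $v+1$.
Consequently,
\[
\delta_{v+1}:=1-\varepsilon t_{v}-t_{v+1}\geq0,\qquad1\leq v<n.
\]
Solving this recurrence from $t_{1}=1$ and summing, we get
\[
T(D^{w})=s_{n}-\sum_{j=2}^{n}\delta_{j}u_{n-j+1}.
\]
Hence all $\delta_{j}$ vanish and $t_{v}=u_{v}>0$ for all $v$. It follows that
each $v<n$ has exactly one arc not ending at $v+1$, and that the walk can miss
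$v+1$ only by using this arc. This arc must then end at $v+2$, for otherwise it
would provide another way to miss $v+2$. So $D^{w}=D_{n}$.

This holds for every head $w$ of an arc leaving $z$. If there are two distinct
heads, Lemma \ref{tie} implies that $D$ is the complete loopless digraph of
order $3$, which has $g=3$. So there is only one, and $D=D^{w}=D_{n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The bound, and equality for the matrices representing $D_{n}$, follow from
Proposition \ref{proR} and Theorem \ref{thP}.

Suppose that $c(A)=C(r,n)$ and $n\geq2$. Since $C(r,n)$ is strictly increasing,
every strongly connected $k$-digraph contained in $A$ has order $n$ and is
isomorphic to $D_{n}$. Every $k$-digraph has a strong component that no arc
leaves, so in fact every $k$-digraph contained in $A$ is isomorphic to $D_{n}$.
Relabel the indices so that $A$ contains $D_{n}$ itself.

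Assume for a contradiction that the arcs of some nonzero entry with first index
$v$ differ from the arcs of $D_{n}$ leaving $v$. Substituting the former for the
latter, we get a digraph $F\neq D_{n}$ and an isomorphism
$\sigma:D_{n}\rightarrow F$.

If $v=n$, then $v$ must be the forced vertex of $F$, and Lemma \ref{tie} gives
$r=n=3$. Up to the order of the last two indices, the entries $a_{1,2,3}$,
$a_{2,3,1}$, $a_{3,1,1}$, $a_{3,2,2}$ are then nonzero. With weights $2,2,1,1$
they form a circulation of size $6$, contradicting $c(A)=9$.

If $v<n$, then $n$ is forced in $F$, so $\sigma(n)=n$ and $\sigma(1)=1$. As
$t_{v}$ does not depend on the arcs leaving $v$, and the numbers $u_{j}$ are
distinct, we also have $\sigma(v)=v$. Let $v<j<n$, and suppose that $\sigma$
fixes $j+1,\ldots,n$. The vertex $\sigma(j)\neq v$ has the same outgoing arcs in
$F$ as in $D_{n}$, and they all end in $\{j+1,\ldots,n,1\}$. No vertex smaller
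than $j$ has this property in $D_{n}$, so $\sigma(j)=j$. By downward induction,
$\sigma$ fixes $v,v+1,\ldots,n$. Thus $v$ has the same outgoing arcs in $F$ as
in $D_{n}$, a contradiction. Hence $A$ represents $D_{n}$.
\end{proof}

\section{\label{AL}Matrices with prescribed cyclic index}

In this section all implied constants depend only on $k$. We build $k$-digraphs
with prescribed $\per(D)$ from pieces of the following kind.

A \emph{scheme} is a digraph with a \emph{start}, which no arc enters, and a
\emph{sink}, which no arc leaves and which is reachable from every vertex. All
vertices other than the sink have outdegree $k$, and their number is the
\emph{order} of the scheme. For such a vertex $v$, let $f(v)$ be the expected
number of visits to $v$ by the random walk from the start. The scheme has
\emph{type} $(m,G)$ if the numbers $k^{m}f(v)$ are integers with sum $G$, and at
least one of them is coprime to $k$.

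Given a scheme of type $(m,G)$, delete the vertices that cannot be reached from
the start, and identify the sink with the start. We get a strongly connected
$k$-digraph $D$, and $y:=k^{m}f$ satisfies $yM=ky$. One entry of $y$ is $k^{m}$
and one is coprime to $k$, so $y$ is primitive and $\per(D)=G$.

A \emph{forced path} is a path in which every vertex but the last sends all $k$
arcs to the next one. Our first scheme just writes a number in base $k$.

\begin{lemma}
\label{dig}For every $G\geq1$ there is a scheme of type $(m,G)$ and order $m+2$,
where $k^{m}\leq G<k^{m+2}$.
\end{lemma}

\begin{proof}
Take the largest $m$ with $1+k+\cdots+k^{m}\leq G$, and write
$G=\sum_{j=0}^{m}(1+d_{j})k^{j}$ with $0\leq d_{j}<k$. Take vertices
$v_{m},\ldots,v_{0},z$, with start $v_{m}$, and let $v_{-1}$ be the sink. Let
$v_{j}$ send one arc to $v_{j-1}$, $d_{j}$ arcs to $z$, and the remaining arcs
to the sink. Give $z$ one arc to the sink and $k-1$ loops. Then
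$k^{m}f(v_{j})=k^{j}$ and $k^{m}f(z)=\sum d_{j}k^{j}$.
\end{proof}

This falls short of Theorem \ref{th3} by a factor of order $n$, because the walk
ends after $O(1)$ steps on average. The next scheme supplies that factor.

\begin{lemma}
\label{rul}For every $I\geq1$ there is a scheme of order $I+O(1)$ and type
$(I,k^{I}H)$, where $H=k+\lceil I/k\rceil$. It has a forced vertex $0$ such that
$\omega:=k^{I}f(0)$ is coprime to $k$ and $\omega\leq k^{I}$.
\end{lemma}

\begin{proof}
Set $q:=k^{2}-k+1$. Take a forced path $y_{k-1},\ldots,y_{1},y_{0}$, where
$y_{0}$ is the sink, and vertices $1-q,\ldots,0,\ldots,I$, where $I$ is the
start. For $0\leq j\leq q-1$, let $-j$ send its $k$ arcs to vertices of the path
whose subscripts add up to $k(k-1)-j$. Note that $0$ and $1-q$ are forced. For
$1\leq i\leq I$, let $i$ send $k-1$ arcs to $i-1$ and one arc to $i-q$.

The expected time from $i$ to the sink is $k+i/k$. This is immediate for
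$i\leq0$. For $i\geq1$ it follows by induction, since the mean decrease in one
step is $(k-1+q)/k=k$. Subdividing the arc from $I$ to $I-q$ by $j$ forced
vertices adds $j/k$ to the expected time from $I$. So, for a suitable $j<k$, we
get $\sum f(v)=H$.

The scheme is acyclic, and a walk meets at most $I$ unforced vertices. Indeed,
it meets exactly one of $1-q,\ldots,0$, and if it meets all of $1,\ldots,I$,
that vertex is $0$ or $1-q$. Hence all $k^{I}f(v)$ are integers. The walk
$I,I-1,\ldots,0$ has probability $(k-1)^{I}/k^{I}$, and any other walk to $0$
meets fewer than $I$ unforced vertices. Therefore
$\omega\equiv(k-1)^{I}\pmod k$.
\end{proof}

The last piece adjusts the total to any sufficiently large target.

\begin{lemma}
\label{adj}Let $S$ be a scheme of order $N$ and type $(m,G)$, where $m\geq1$,
and suppose that
\[
G\geq4k^{m+1},\qquad G^{2}\leq\ell,\qquad\gcd(G,k^{m})=\gcd(\ell,k^{m}).
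\]
If $J$ is the least integer with $\ell\leq k^{J}G$, then there is a scheme of
type $(m+J,\ell)$ and order $N+J+2(k-1)$.
\end{lemma}

\begin{proof}
First we find integers $\alpha$ and $\beta$ such that
\begin{equation}
\ell=\alpha G+k^{m}\beta+k^{m}(k+\cdots+k^{J}),\label{coin}
\end{equation}
with $1\leq\alpha\leq k^{J}$, $\gcd(\alpha,k)=1$, and $0\leq\beta<k^{J}$. The
numbers $G$ and $\ell$ generate the same ideal modulo $k^{m}$, so
$\alpha G\equiv\ell\pmod{k^{m}}$ for some $\alpha\in[k^{m}]$ coprime to $k$. The
integer $\beta$ defined by (\ref{coin}) is positive, because
\[
\alpha G\leq G^{2}/4\leq\ell/4\qquad\text{and}\qquad
k^{m}(k+\cdots+k^{J})\leq2k^{m+J}\leq k^{J-1}G/2<\ell/2.
\]
Adding $k^{m}$ to $\alpha$ lowers $\beta$ by $G$. Repeat this until
$0\leq\beta<G$. As $G\leq\ell/G\leq k^{J}$ and $\alpha\leq\ell/G$, all
requirements are met.

Write $\alpha-1=\sum_{j<J}\alpha_{j}k^{j}$ and $\beta=\sum_{j<J}\beta_{j}k^{j}$
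in base $k$, and let $v_{0}$ be the start of $S$. Add vertices
$v_{J},\ldots,v_{1}$, with $v_{J}$ the new start. Add also two forced paths,
each with $k-1$ new vertices, one leading to $v_{0}$ and the other to the sink.
For $0\leq j<J$, let $v_{j+1}$ send one arc to $v_{j}$. Of its other $k-1$ arcs,
send $\alpha_{j}$ to $v_{0}$ and the rest to the sink. Then delay one of these
$k-1$ arcs by $\beta_{j}$ steps, by moving its head back along the appropriate
forced path.

Each arc leaving $v_{j+1}$ is used with probability $k^{j-J}$. Hence
$f(v_{j})=k^{j-J}$ for $j\geq1$, and $S$ is entered with probability
$\alpha k^{-J}$. On the new vertices of the two paths, the values of $f$ are
multiples of $k^{-J}$ with sum $\beta k^{-J}$. By (\ref{coin}) and
$\gcd(\alpha,k)=1$, the new scheme has type $(m+J,\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We shall show that for every $\ell$ there is a scheme of some type
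$(\,\cdot\,,\ell)$ whose order $\nu$ satisfies $\nu k^{\nu}=O(\ell)$. This
suffices. Indeed, if $\delta$ is small and $\ell\leq\delta C(r,n)$, then
$\nu k^{\nu}\leq nk^{n}$, and so $\nu\leq n$. The scheme gives a strongly
connected $k$-digraph $D$ of order at most $n$ with $\per(D)=\ell$. By
Proposition \ref{proR}, a nonnegative matrix representing $D$ has cyclic index
$\ell$, and by (\ref{gcd}) padding it with zeros does not change the index.

By Lemma \ref{dig}, we may assume that $\ell$ is large. Set $L:=\log_{k}\ell$
and $\mu:=\lfloor L/6\rfloor$. We first construct a scheme $S$ of type $(m,G)$
and order $m+O(1)$ such that
\begin{equation}
1\leq m\leq L/3,\qquad G=\Theta(Lk^{m}),\qquad\gcd(G,k^{m})=\gcd(\ell,k^{m}).
\label{goal}
\end{equation}
If $k^{\mu}\mid\ell$, take the scheme of Lemma \ref{rul} with $I=m=\mu$.

Otherwise, set $m:=2\mu$ and $\gamma:=\gcd(\ell,k^{m})$. Some prime occurs in
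$\ell$ to a lower power than in $k^{\mu}$, so $\gamma\leq k^{m}/2^{\mu}$. Lemma
\ref{dig} gives a scheme $S_{1}$ of type $(b,\gamma)$ and order $b+2$, with
$k^{b}\leq\gamma<k^{b+2}$. Thus $I:=m-b$ satisfies
$\mu\log_{k}2\leq I\leq2\mu$. Take the scheme of Lemma \ref{rul} for this $I$.
Redirect the arcs leaving its vertex $0$ to the start of $S_{1}$, and identify
the sink of $S_{1}$ with their former head. The values of $f$ on the old
vertices do not change, and those on $S_{1}$ are multiplied by $\omega k^{-I}$.
So the resulting scheme $S$ has type $(m,G)$, where
\[
G=k^{m}H+\omega\gamma.
\]
Here $H=\Theta(L)$, $\omega\gamma<k^{m+2}$, and $\gcd(\omega,k)=1$, which gives
(\ref{goal}).

For large $\ell$, (\ref{goal}) implies the hypotheses of Lemma \ref{adj}. We
obtain a scheme of type $(m+J,\ell)$ and order $\nu=m+J+O(1)$, where
\[
k^{m+J}<k^{m+1}\ell/G=O(\ell/L).
\]
Hence $k^{\nu}=O(\ell/L)$ and $\nu=O(L)$, completing the proof.
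\end{proof}

\section{\label{CR}Concluding remarks}

\textbf{Markov chains. }An irreducible chain whose transition probabilities are
multiples of $1/k$ is the random walk on a strongly connected $k$-digraph $D$,
and $\per(D)$ is the least common denominator of its stationary distribution.
Skomra \cite{Sko21} used the tree theorem to bound this denominator by
$nk^{n-1}$, and showed that for fixed $n$ this is asymptotically tight along a
sequence of values of $k$. Theorem \ref{thP} gives the exact maximum:

\begin{corollary}
For all $k\geq2$ and $n\geq1$, the largest least common denominator of the
stationary distribution of such a chain with $n$ states is $C(k+1,n)$.
\end{corollary}

\textbf{Signs and geosymmetry. }Nonnegativity cannot be omitted from Theorem
\ref{th1}. The diagonal $r$-matrix with diagonal $(1,-1)$ has a symmetric
spectrum, but neither of its components is cyclically $2$-colorable.

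In \cite{Nik17} a spectrum is called \emph{geosymmetric} if a single unitary
diagonal operator maps every eigenvector to $\lambda$ to an eigenvector to
$-\lambda$, for all $\lambda$. It is asked there whether, for $r\geq3$, a
geosymmetric spectrum must be symmetric. The answer is negative, even for
nonnegative matrices. Let $A$ have the eigenequations
\[
\lambda x_{1}^{k}=x_{2}^{k}+x_{3}^{k},\qquad\lambda x_{2}^{k}=x_{1}^{k}
+x_{3}^{k},\qquad\lambda x_{3}^{k}=x_{3}^{k}.
\]
If $x_{3}\neq0$, then $\lambda=1$, and adding the first two equations gives a
contradiction. So $x_{3}=0$ in every eigenvector, and multiplying $x_{2}$ by
$\exp(\pi\mathrm{i}/k)$ changes $\lambda$ to $-\lambda$. Yet $a_{3,\ldots,3}$
gives a circulation of size $1$, so $c(A)=1$.\medskip

\textbf{The remaining values. }Theorems \ref{th2} and \ref{th3} do not determine
the whole set of cyclic indices of a given order, and this set may have gaps.
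For example, a strongly connected $4$-digraph of order two has
$\per(D)=(a+b)/\gcd(a,b)$ with $a,b\in[4]$. Hence $6$ is not the cyclic index of
a nonnegative $5$-matrix of order two, although $C(5,2)=7$. We leave open how
early the first gap can appear:

\begin{question}
Let $r\geq3$ and $\delta<1$. Is it true that, for large $n$, every positive
integer $\ell\leq\delta C(r,n)$ is the cyclic index of a nonnegative $r$-matrix
of order $n$?
\end{question}

\end{document}
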